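\documentclass[reqno]{amsart}
\usepackage{amssymb,enumerate}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\def\R{\mathbb R}\def\E{\mathbb E}\def\bP{\mathbf P}\def\B{\mathbf B}
\def\M{\mathbf M}\def\mS{\mathbb S}\def\cI{\mathcal I}\def\cK{\mathcal K}
\def\cL{\mathcal L}\def\cR{\mathcal R}\def\cA{\mathcal A}
\def\bp{{\boldsymbol p}}\def\br{{\boldsymbol\varrho}}\def\ba{{\boldsymbol a}}
\def\one{\mathbf 1}\def\dif{{\rm d}}\def\eps{\varepsilon}\def\sfb{\mathsf b}
\DeclareMathOperator{\dv}{div}\DeclareMathOperator{\Div}{Div}\DeclareMathOperator{\tr}{tr}
\allowdisplaybreaks

\begin{document}

\title[Sharp thresholds for second order mean-field SDEs]
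{Second order mean-field SDEs with singular kernels: the sharp threshold and global solutions for large data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study second order mean-field SDEs driven by an $\alpha$-stable process, $\alpha\in(1,2]$, whose kernel and initial law lie in anisotropic Besov spaces. We prove strong well-posedness in the whole subcritical range and on the critical line, with a smallness condition at one endpoint. Uniqueness in law fails beyond that line, and at the endpoint for large data. This gives the optimal range in a theorem of Hao, R\"ockner and Zhang. For $d\ge3$ and any force with $|K(x)|\lesssim1+|x|^{-s}$, $s<3$, the solutions are global without any smallness, sign or moment condition. The exponent $3$ cannot be increased when $d\ge4$. In particular, the three dimensional fractional Vlasov-Poisson-Fokker-Planck equation is globally well-posed for large data.

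\medskip\noindent
\textbf{Keywords}: Mean-field SDEs, critical Besov spaces, non-uniqueness, compensated integrability.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Fix $\alpha\in(1,2]$ and let $L$ be the L\'evy process in $\R^d$ with generator $\cL:=\Delta_v^{\alpha/2}$. The subject of this paper is the mean-field SDE
\begin{equation}\label{MV}
X_t=X_0+\int_0^tV_s\dif s,\qquad V_t=V_0+\int_0^t(b_s*\mu_s)(Z_s)\dif s+L_t,
\end{equation}
where $\mu_t$ is the law of $Z_t=(X_t,V_t)$ and $b_t$ is an $\R^d$-valued distribution on $\R^{2d}$. The density of $\mu_t$ obeys
\begin{equation}\label{FPE}
\partial_tf+v\cdot\nabla_xf=\cL f-\dv_v((b*f)f).
\end{equation}

\subsection{Background and motivation}
When $b$ is the Coulomb or Newton force, \eqref{FPE} is the (fractional) Vlasov-Poisson-Fokker-Planck equation, VPFP for short. Hao, R\"ockner and Zhang \cite[Theorem 1.3]{HRZ} solved \eqref{MV} for a large class of singular kernels by trading the singularity of $b$ against the regularity of $\mu_0$. Their work leaves three questions.

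First, their condition agrees with scaling only when the regularity index of $\mu_0$ is at least $-1$, and they ask whether it is sharp for rougher data \cite[Remark 1.11]{HRZ}. Second, their strong solutions need extra regularity of $b$ in $x$ and, for $\alpha<2$, a smaller range of exponents. Third, they leave open the global solvability of the fractional VPFP equation for large data \cite[Remark 5.5]{HRZ}, where the noise makes the kinetic energy infinite. We answer these three questions.

\subsection{Main results}
Let $\alpha':=\frac\alpha{\alpha-1}$, $\ba:=(1+\alpha,1)$ and $N:=(2+\alpha)d$. For $\bp=(p_x,p_v)\in[1,\infty]^2$, let $\bar\bp$ be the pair of conjugate exponents and put
\[
\|f\|_\bp:=\big\|\|f\|_{L^{p_x}_x}\big\|_{L^{p_v}_v},\qquad
\ba\cdot\tfrac d\bp:=\tfrac{(1+\alpha)d}{p_x}+\tfrac d{p_v},\qquad N_\bp:=N-\ba\cdot\tfrac d\bp .
\]
Pairs are ordered componentwise. The anisotropic Besov spaces $\B^{\beta,q}_\bp$ and $\B^\beta_\bp:=\B^{\beta,\infty}_\bp$ are recalled in Section 2. For a function $h\ge0$ of time, set
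\[
[h]_{r,T}:=\sup_{0<t\le T}t^{\frac1{\alpha'}-\frac1r}\|h\|_{L^r(t/2,t)} .
\]
For a vector field $H$, we write $[H]_{r,T}$ for this quantity with $h(t)=\|H_t\|_\infty$.

\begin{definition}
A \emph{solution} of \eqref{MV} on $[0,T]$ is an adapted process $Z$, on a stochastic basis for which $L$ is an $(\mathcal F_t)$-L\'evy process, such that $H_t:=b_t*\mu_t$ is bounded and continuous for a.e.\ $t$, $\int_0^T\|H_t\|_\infty\dif t<\infty$, and \eqref{MV} holds. It is \emph{strong} if it is adapted to the filtration of $(Z_0,L)$. It is \emph{admissible} if $[H]_{r,T}<\infty$ for some $r\in(\alpha',\infty]$.
\end{definition}

The uniqueness class of \cite{HRZ} requires $H\in L^r(0,T;\B^\beta_\infty)$ with $r>\alpha'$ and $\beta>0$, so it consists of admissible solutions. Our standing hypothesis is the following.

\begin{enumerate}[{\bf (H)}]
\item Let $q_b\in(\alpha',\infty]$, $\beta_0<0$, $\beta_b\in\R$, and $\bp_i,\br_i\in[1,\infty]^2$ with $\bp_i\le\bar\br_i$, $i=0,1$. The kernel $b=b_0+b_1$ and the initial law satisfy
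\[
\|b\|:=\sum_i\|b_i\|_{L^{q_b}(\R_+;\B^{\beta_b}_{\br_i})}<\infty,\qquad
\|\mu_0\|:=\sum_i\|\mu_0\|_{\B^{\beta_0}_{\bp_i}}<\infty .
\]
\end{enumerate}
We write
\[
\cA_i:=\ba\cdot\big(\tfrac d{\bp_i}-\tfrac d{\bar\br_i}\big),\qquad
\Lambda:=\cA_0\vee\cA_1-\beta_0-\beta_b,\qquad \Lambda_c:=\alpha-\tfrac\alpha{q_b}-1 .
\]

\begin{theorem}\label{T1}
Assume {\bf (H)} and $\Lambda\le\Lambda_c$. There is an $\eps_0>0$, depending only on $d,\alpha$ and the exponents, with the following properties.
\begin{enumerate}[{\bf (A)}]
\item {\bf (Strong well-posedness)} If $\Lambda<\Lambda_c$ or $q_b<\infty$, there are a $T^*\in(0,\infty]$ and a strong solution on $[0,T^*)$ which is admissible on each $[0,T]$, $T<T^*$. Every admissible solution with the same $(Z_0,L)$ is a restriction of it, and uniqueness in law holds.
\item {\bf (Endpoint)} If $\Lambda=\Lambda_c$, $q_b=\infty$ and $\|b\|\|\mu_0\|\le\eps_0$, the same holds among admissible solutions with $\|H_t\|_\infty\le t^{-1/\alpha'}$ for a.e.\ small $t$.
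\end{enumerate}
In both cases we also have:
\begin{enumerate}[(i)]
\item {\bf (Smoothness)} For $t\in(0,T^*)$, $\mu_t$ has a smooth density $f_t$. Whenever $\mu_0\in\B^{-\kappa}_\bp$ with $\kappa>0$,
\[
\sup_{0<t\le T}t^{\theta/\alpha}\|f_t\|_{\B^{\theta-\kappa}_\bp}<\infty,\qquad\theta\ge0,\ T<T^*.
\]
\item {\bf (Life span)} If $T\ge1$ and $\|b\|\|\mu_0\|\le\eps_0T^{-(\Lambda_c-\cA_0\wedge\cA_1)^+/\alpha}$, then $T^*>T$.
\item {\bf (Continuation)} If $T^*<\infty$, then $\|f_t\|_{\bp_0}+\|f_t\|_{\bp_1}\to\infty$ as $t\uparrow T^*$, and $H\notin L^r(T^*/2,T^*;L^\infty)$ for all $r>\alpha'$.
\end{enumerate}
\end{theorem}

\begin{remark}
Theorem 1.3 of \cite{HRZ} takes $\bp_1=\bp_0\wedge\bar\br_1$ and $\beta_0>\frac\alpha{q_b}-\alpha$, and requires
\[
0<\Lambda<\Lambda_c-(-1-\beta_0)^+\ \text{ (weak)},\qquad
0<\Lambda<\Lambda_c-(1-\tfrac\alpha2)\ \text{ (strong)},
\]
together with a mixed Besov condition on $b$ in the strong case. All of these are replaced by $\Lambda\le\Lambda_c$. In particular, the weak solutions built there are strong. Part (iii) gives $T^*=\infty$ if $\bp_0=\bp_1=(1,1)$. It also does so if $\dv_vb\ge0$ and each $\bp_i$ has equal components, since Lebesgue norms then do not increase. First order equations are included by taking $b=b(v)$, $X_0=0$, $\br_i=(\infty,\varrho_i)$ and $\bp_i=(1,p_i)$.
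\end{remark}

The range in Theorem \ref{T1} cannot be enlarged, and the smallness in {\bf (B)} cannot be removed if uniqueness is to hold among all admissible solutions.

\begin{theorem}\label{T2}
Let the exponents be as in {\bf (H)}, with $\bp_i=\bp$, $\br_i=\br$ and $\beta_0>-N_\bp$. Suppose that $\Lambda>\Lambda_c$, or that $\Lambda=\Lambda_c$ and $q_b=\infty$. Then there are $b,\mu_0$ satisfying {\bf (H)} and two solutions on $[0,1]$ whose marginals differ along a sequence $t_k\downarrow0$. Both have smooth densities and satisfy $\|H_t\|_\infty\le Ct^{-1/\alpha'}$, so both are admissible.

For $\beta_0\le-N_\bp$, the same holds if $\ba\cdot\frac d\br-\beta_b>\Lambda_c$.
\end{theorem}

When $\beta_0\le-N_\bp$, every probability measure lies in $\B^{\beta_0}_\bp$. Theorem \ref{T1}, with $\bp_i=(1,1)$ and $\beta_0$ near $0$, then covers the opposite inequality $\ba\cdot\frac d\br-\beta_b<\Lambda_c$.

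Our last theorem concerns forces that depend on the position only.

\begin{theorem}\label{T3}
In the situation of Theorem \ref{T1}, let $d\ge3$ and $b_t(x,v)=K_t(x)$, where
\begin{equation}\label{K}
|K_t(x)|\le C(1+|x|^{-s}).
\end{equation}
\begin{enumerate}[{\bf (A)}]
\item {\bf (Global existence)} If $0<s<3$, then $T^*=\infty$.
\item {\bf (Blow-up)} If $d\ge4$ and $s>3$, there is such a kernel for which $T^*<\infty$, with an initial density in $C_c^\infty$.
\end{enumerate}
\end{theorem}

For $d=3$, the range $s<3$ is the whole range in which $|x|^{-s}$ is locally integrable.

\begin{corollary}\label{Cor}
Let $d\ge3$, $0<s<3$, $c\in\R$ and $b(x,v)=cx/|x|^{s+1}$. Suppose that $\mu_0\in\B^{\beta_0}_{(p_0,1)}$, where $\beta_0<0$ and
\[
(1+\alpha)\big(\tfrac d{p_0}-d+s\big)<\alpha-1+\beta_0 .
\]
Then \eqref{MV} has a unique global admissible solution. It is strong and has a smooth density for $t>0$. For the VPFP equation $(d=3$, $s=2)$ the condition is $\frac{3(1+\alpha)}{p_0}<2\alpha+\beta_0$.
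\end{corollary}

Here are the ideas. On nonnegative measures, a Besov norm of negative order is equivalent to a lattice norm. Multiplication by a bounded drift is therefore harmless, and this removes the lower bound on $\beta_0$. The frozen drift is smooth for $t>0$, and its derivatives blow up slowly enough for a Nagumo-type uniqueness argument along each noise path. Theorem \ref{T2} comes from an infinite chain of clusters, each of which pushes the next larger one. For Theorem \ref{T3} we apply compensated integrability to truncations of the density and improve the decay of their tails step by step.

\begin{remark}
The kernels in Theorem \ref{T2} and Theorem \ref{T3} {\bf (B)} depend on time. We do not treat $s=3$ or uniqueness among non-admissible solutions. Nor do we extend the stability and decay estimates of \cite{HRZ} to the new range.
\end{remark}

\subsection{Related works}
First order equations with Besov kernels were studied by Chaudru de Raynal, Jabir and Menozzi \cite{CJM22,CJM23}. Hao \cite{Ha} closed the gap between weak and strong well-posedness for first order equations with kernels in $\B^\beta_\infty$, $\beta>1-\alpha$, including the case $\alpha\le1$ that is not considered here. Bahrii \cite{Ba25,Ba26} reached rougher kernels, under divergence conditions and for smooth data. Her kinetic result \cite{Ba26} asks for extra regularity in $x$ to obtain strong solutions. Morrey-type norms for measure data go back to \cite{GM} and, for VPFP, to \cite{CS}. Their equivalence with Besov norms on positive measures is classical; see e.g.\ \cite{LR}.

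Non-uniqueness through a cascade from infinitely small scales was obtained for the Navier-Stokes equations by Coiculescu and Palasek \cite{CP}. Our example uses this principle with a different mechanism. L\"u \cite{Lu} proved non-uniqueness for distribution dependent SDEs with a rough external drift.

For $\alpha=2$ and finite kinetic energy, global VPFP solutions were built in \cite{Bo,OS}, following Lions and Perthame \cite{LP}. Compensated integrability, its use for Vlasov equations and its mixed-determinant form are due to Serre \cite{Se19,Se23}. It has recently been applied to moment propagation by Wang \cite{Wa}, and to higher dimensional Vlasov-Poisson and Vlasov-Riesz equations by Katriadakis \cite{Ka}. Wu \cite{Wu} treats the three dimensional Coulomb force with Brownian diffusion and finite energy. The idea of alternating density and moment bounds in Section 6 is taken from this line of work, in particular from \cite{Wu}. For $d\ge4$ our a priori estimate does not use the dissipation, and it should be viewed as a counterpart of \cite{Ka} with stable noise and infinite energy. For $d=3$ the dissipation is used to reach all $s<3$. Singularity formation for attractive Riesz forces is studied in \cite{CJ}.

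\subsection{Structure of the paper}
Section 2 introduces the lattice norms, and Section 3 solves \eqref{FPE} in them. Theorems \ref{T1}, \ref{T2} and \ref{T3} are proved in Sections 4, 5 and 6. We write $A\lesssim B$ for $A\le CB$, $A\asymp B$ for $A\lesssim B\lesssim A$, $\|\cdot\|_{TV}$ for the total variation norm, and $\langle v\rangle:=(1+|v|^2)^{1/2}$.

\section{Besov norms of measures and the kinetic semigroup}

\subsection{Anisotropic Besov spaces}
For $\lambda>0$ put
\[
\lambda^\ba(x,v):=(\lambda^{1+\alpha}x,\lambda v),\quad
\varphi_\lambda:=\lambda^{-N}\varphi(\lambda^{-\ba}\cdot),\quad
Q_\lambda:=\{|x|\le\lambda^{1+\alpha},|v|\le\lambda\}.
\]
Let $\cR_j$, $j\ge0$, be the Littlewood-Paley blocks for these dilations. The norm of $\B^{\beta,q}_\bp$ is the $\ell^q$-norm of $(2^{j\beta}\|\cR_ju\|_\bp)_j$. The free motion is
\[
Z^0_t:=\Big(X_0+tV_0+\int_0^tL_s\dif s,\ V_0+L_t\Big).
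\]
Its law is $P_t\mu_0:=p_t*\Gamma_t\mu_0$, where $p_t$ is the density of $(\int_0^tL_s\dif s,L_t)$ and $\Gamma_tu(x,v):=u(x-tv,v)$. Note that $\Gamma_t$ preserves $\|\cdot\|_\bp$.

We use the following facts from \cite[Lemmas 2.1, 2.6 and 2.16]{HRZ}. One has $\B^{0,1}_\bp\subset L^\bp\subset\B^0_\bp$. The operators $\nabla_v$ and $\nabla_x$ lower the regularity by $1$ and $1+\alpha$. For $\beta,\beta'\in\R$, $\theta>0$ and $t\in(0,1]$,
\begin{align}
\|b*u\|_{\B^{\beta+\beta',1}_\infty}&\lesssim\|b\|_{\B^\beta_\br}\|u\|_{\B^{\beta',1}_{\bar\br}},\label{conv}\\
\|Hu\|_{\B^\theta_\bp}&\lesssim\|H\|_{\B^\theta_\infty}\|u\|_\bp+\|H\|_\infty\|u\|_{\B^\theta_\bp},\label{prod}\\
\|P_tu\|_{\B^{\beta+\theta}_\bp}&\lesssim t^{-\theta/\alpha}\|u\|_{\B^\beta_\bp}.\label{heat}
\end{align}
Splitting the dyadic sum at $2^j=t^{-1/\alpha}$ gives, for $-\kappa<\theta'<\theta$,
\begin{equation}\label{interp}
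t^{\frac{\kappa+\theta'}\alpha}\|u\|_{\B^{\theta',1}_\bp}\lesssim\|u\|_{\B^{-\kappa}_\bp}+t^{\frac{\kappa+\theta}\alpha}\|u\|_{\B^\theta_\bp}.
\end{equation}

\subsection{Lattice norms}
For a signed or vector-valued Radon measure $u$ and $\kappa>0$, define
\[
\|u\|_{\bp,\lambda}:=|Q_\lambda|^{-1}\big\||u|*\one_{Q_\lambda}\big\|_\bp,\qquad
\|u\|_{\M^\kappa_\bp}:=\sup_{0<\lambda\le1}\lambda^\kappa\|u\|_{\bp,\lambda}.
\]
The Euclidean dilate $cQ_\lambda$, $c\ge1$, is covered by $C(c)$ translates of $Q_\lambda$. Using it in place of $Q_\lambda$ therefore gives an equivalent norm, uniformly in $\lambda$.

\begin{lemma}\label{L21}
Let $\lambda,\kappa>0$.
\begin{enumerate}[(i)]
\item We have $\|Hu\|_{\bp,\lambda}\le\|H\|_\infty\|u\|_{\bp,\lambda}$ and $\|\pi*u\|_{\bp,\lambda}\le\|\pi\|_{TV}\|u\|_{\bp,\lambda}$. Moreover, $\|u\|_{\bp,\lambda}\le\|u\|_\bp$ and $\|u\|_{\bp,\lambda}\lesssim\lambda^{-N_\bp}\|u\|_{TV}$.
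\item For a Schwartz function $\varphi$, $\|\varphi_\lambda*u\|_\bp\le C_\varphi\|u\|_{\bp,\lambda}$. Hence $\|u\|_{\B^{-\kappa}_\bp}\lesssim\|u\|_{\M^\kappa_\bp}$.
\item If $u\ge0$ and $\bp\le\bp'$, then
$\|u\|_{\bp',\lambda}\lesssim\lambda^{-\ba\cdot(\frac d\bp-\frac d{\bp'})}(1\wedge\lambda)^{-\kappa}\|u\|_{\B^{-\kappa}_\bp}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (i) follows from the definition and Young's inequality. For (ii), let $g(z):=\sup_{z+Q_\lambda}|\varphi_\lambda|$. Its $L^1$-norm does not depend on $\lambda$, and $|\varphi_\lambda|\le|Q_\lambda|^{-1}g*\one_{Q_\lambda}$.

For (iii), take a Schwartz function $\varphi\ge\one_{Q_1}$ with compactly supported Fourier transform. Since $u\ge0$, we have $\|u\|_{\bp',\lambda}\lesssim\|\varphi_\lambda*u\|_{\bp'}$. Only the blocks with $2^j\lesssim1\vee\lambda^{-1}$ contribute to $\varphi_\lambda*u$. Apply Young's inequality to each of them and sum.
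\end{proof}

\begin{lemma}\label{L22}
For all $t,\lambda>0$,
\[
\|P_tu\|_{\bp,\lambda}\lesssim\|u\|_{\bp,\lambda\vee t^{1/\alpha}},\qquad
\|P_t\dv_vF\|_{\bp,\lambda}\lesssim t^{-1/\alpha}\|F\|_{\bp,\lambda\vee t^{1/\alpha}}.
\]
In particular, $P_t$ and $t^{1/\alpha}P_t\dv_v$ are bounded on $\M^\kappa_\bp$ and in total variation, uniformly in $t\le1$.
\end{lemma}
\begin{proof}
Remove from $L$ its jumps larger than $1$. The resulting L\'evy exponent $\psi$ is smooth with derivatives of polynomial growth, and $\psi(\eta)\ge|\eta|^\alpha-C$. So $\exp(-\int_0^1\psi(\eta+s\xi)\dif s)$ is a Schwartz function of $(\xi,\eta)$. By scaling, $p_t=\varphi_\tau*\pi_t$, where $\tau=t^{1/\alpha}$, $\varphi$ is Schwartz and $\pi_t$ is a probability measure. Since $\Gamma_t\nabla_v=(\nabla_v+t\nabla_x)\Gamma_t$,
\[
P_tu=\pi_t*\varphi_\tau*\Gamma_tu,\qquad
P_t\dv_vF=\tau^{-1}\sum_k\pi_t*\big((\partial_{v_k}+\partial_{x_k})\varphi\big)_\tau*\Gamma_tF_k .
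\]
If $\lambda\ge\tau$, the shear maps $Q_\lambda$ into $2Q_\lambda$. Thus $\|\Gamma_tu\|_{\bp,\lambda}\lesssim\|u\|_{\bp,\lambda}$, and Lemma \ref{L21}(i) applies. If $\lambda<\tau$, bound $\|\cdot\|_{\bp,\lambda}$ by $\|\cdot\|_\bp$ and use Lemma \ref{L21}(ii) at scale $\tau$.
\end{proof}

\section{The nonlinear kinetic Fokker-Planck equation at critical regularity}

Throughout this section $T\le1$.

\subsection{Bilinear estimates}
For $\sigma\ge0$ set
\[
\cK_\sigma h(t):=t^{\sigma/\alpha}\int_0^t(t-s)^{-\frac{1+\sigma}\alpha}h(s)\dif s .
\]

\begin{lemma}\label{L31}
Let $\alpha'<r\le\tilde r\le\infty$ and $0\le\sigma<\alpha-1-\alpha(\frac1r-\frac1{\tilde r})$. Then $[h]_{r,T}\le[h]_{\tilde r,T}$, and for $t\le T$,
\[
\int_0^th\lesssim t^{1/\alpha}[h]_{r,T},\qquad
\|\cK_\sigma h\|_{L^{\tilde r}(t/2,t)}\lesssim t^{1/\tilde r}[h]_{r,T}.
\]
For $\tilde r=\infty$ the last bound holds at every point.
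\end{lemma}
\begin{proof}
The first two claims follow from H\"older's inequality on dyadic intervals. In the third, the times $s<t/4$ contribute at most $C[h]_{r,T}$ pointwise. For the other times use Young's inequality with $\frac1m=1+\frac1{\tilde r}-\frac1r>\frac{1+\sigma}\alpha$. The resulting power of $t$ is $\frac\sigma\alpha+(\frac1m-\frac{1+\sigma}\alpha)+(\frac1r-\frac1{\alpha'})=\frac1{\tilde r}$.
\end{proof}

Given $(\bp,\kappa)$ and $\theta>0$, define
\begin{gather*}
S_\theta(u,t):=\|u_t\|_{\M^\kappa_\bp}+t^{\frac{\kappa+\theta}\alpha}\|u_t\|_{\B^\theta_\bp},\qquad
\|u\|_{\mS_\theta}:=\sup_{0<t\le T}S_\theta(u,t),\\
h_\theta(t):=\|H_t\|_\infty+t^{\theta/\alpha}\|H_t\|_{\B^\theta_\infty}.
\end{gather*}
For $\theta=0$ we use $\|u_t\|_\bp$ in place of the Besov norm, and $h_0(t):=\|H_t\|_\infty$. By \eqref{interp}, $S_{\theta'}\lesssim S_\theta$ for $0\le\theta'<\theta$. By \eqref{heat} and Lemma \ref{L22},
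\begin{equation}\label{free}
\|P_\cdot\mu_0\|_{\mS_\theta}\lesssim\|\mu_0\|_{\M^\kappa_\bp}.
\end{equation}
Finally, put $\cI(H,u)_t:=\int_0^tP_{t-s}\dv_v(H_su_s)\dif s$.

\begin{lemma}\label{L32}
For $\theta\ge0$ and $0<\sigma<\alpha-1$,
\begin{equation}\label{bil1}
S_{\theta+\sigma}(\cI(H,u),t)\lesssim\cK_\sigma h_\theta(t)\,\|u\|_{\mS_\theta}.
\end{equation}
Consequently, if $\sigma<\alpha-1-\frac\alpha r$, then
\begin{equation}\label{bil2}
\|\cI(H,u)\|_{\mS_{\theta+\sigma}}\lesssim[h_\theta]_{r,T}\|u\|_{\mS_\theta}.
\end{equation}
\end{lemma}
\begin{proof}
Let $\|u\|_{\mS_\theta}=1$. By Lemma \ref{L21} and \eqref{prod},
\[
\|H_su_s\|_{\B^{-\kappa}_\bp}\lesssim\|H_su_s\|_{\M^\kappa_\bp}\le h_0(s),\qquad
\|H_su_s\|_{\B^\theta_\bp}\lesssim s^{-\frac{\kappa+\theta}\alpha}h_\theta(s).
\]
The first bound and Lemma \ref{L22} control the $\M^\kappa_\bp$-norm of $\cI(H,u)_t$. For the Besov norm apply \eqref{heat}, with the first bound for $s<t/2$ and the second for $s>t/2$. In both cases
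\[
\|P_{t-s}\dv_v(H_su_s)\|_{\B^{\theta+\sigma}_\bp}\lesssim t^{-\frac{\kappa+\theta}\alpha}(t-s)^{-\frac{1+\sigma}\alpha}h_\theta(s).
\]
This proves \eqref{bil1}, and \eqref{bil2} follows from Lemma \ref{L31}.
\end{proof}

\subsection{Local well-posedness}
Assume {\bf (H)}, and let $q\in(\alpha',q_b]$ satisfy
\begin{equation}\label{q}
\Lambda\le\gamma:=\alpha-1-\tfrac\alpha q .
\end{equation}
Put $\kappa_i:=\cA_i-\beta_0>0$ and $\sfb(t):=\sum_i\|b_i(t)\|_{\B^{\beta_b}_{\br_i}}$. From now on, unless stated otherwise, $S_\theta$ and $\mS_\theta$ refer to the sum over the two pairs $(\bp,\kappa)=(\bar\br_i,\kappa_i)$. By Lemma \ref{L21}(iii),
\[
\mathfrak m:=\sum_i\|\mu_0\|_{\M^{\kappa_i}_{\bar\br_i}}\lesssim\|\mu_0\|.
\]
Fix $\max_i(\gamma-\kappa_i)^+<\sigma_0<\sigma_1<\gamma$. Since $\kappa_i-\gamma\le\beta_b$, \eqref{conv} and \eqref{interp} give
\begin{equation}\label{drift}
t^{\theta/\alpha}\|b_t*u_t\|_{\B^{\theta,1}_\infty}\lesssim\sfb(t)\,t^{-\gamma/\alpha}S_{\theta+\sigma_0}(u,t),\qquad\theta\ge0.
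\end{equation}
As $\frac\gamma\alpha=\frac1{\alpha'}-\frac1q$, we have $[\sfb(t)t^{-\gamma/\alpha}]_{q,T}\lesssim\|\sfb\|_{L^q(0,T)}$. So \eqref{bil2} yields
\begin{equation}\label{bil3}
\|\cI(b*u,w)\|_{\mS_{\theta+\sigma_1}}\lesssim\|\sfb\|_{L^q(0,T)}\|u\|_{\mS_{\theta+\sigma_0}}\|w\|_{\mS_\theta}.
\end{equation}

\begin{proposition}\label{P33}
If $\eps:=\mathfrak m\|\sfb\|_{L^q(0,T)}$ is small enough, then $u=P_\cdot\mu_0-\cI(b*u,u)$ has a solution with $\|u\|_{\mS_\theta}\le C_\theta\mathfrak m$ for all $\theta\ge0$. The drift $H=b*u$ satisfies
\begin{equation}\label{Hreg}
t^{\theta/\alpha}\|H_t\|_{\B^{\theta,1}_\infty}\le C_\theta\,\mathfrak m\,\sfb(t)\,t^{-\gamma/\alpha},\qquad\theta\ge0.
\end{equation}
\end{proposition}
\begin{proof}
By \eqref{free} and \eqref{bil3} with $\theta=0$, the right-hand side of the equation is a contraction on a ball of radius $C\mathfrak m$ in $\mS_{\sigma_0}$. By \eqref{bil3} again, a bound in $\mS_{\theta+\sigma_0}$ implies one in $\mS_{\theta+\sigma_1}$. Induction gives all $\theta$, and \eqref{Hreg} follows from \eqref{drift}.
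\end{proof}

\section{Strong well-posedness of mean-field kinetic SDEs}

\subsection{Linear kinetic SDEs}
For a given drift $H$, the kinetic SDE can be written as
\begin{equation}\label{lin}
Z_t=Z^0_t+\Big(\int_0^tA_s\dif s,\ A_t\Big),\qquad A_t=\int_0^tH_s(Z_s)\dif s .
\end{equation}

\begin{lemma}\label{L41}
Let $T>0$, $r>\alpha'$ and $[H]_{r,T}\le M$. The laws $\mu_t$ of an adapted solution of \eqref{lin} satisfy $\mu=P_\cdot\mu_0-\cI(H,\mu)$. For all $\bp$, $t\in(0,T]$ and $\lambda\ge t^{1/\alpha}$,
\begin{equation}\label{apr}
\|\mu_t\|_{\bp,\lambda}\le C\|\mu_0\|_{\bp,\lambda},\qquad\|\mu_t\|_\bp\le C\|\mu_0\|_{\bp,t^{1/\alpha}},
\end{equation}
where $C=C(d,\alpha,\bp,r,M)$.

In particular, let $T\le1$ and $\mu_0\in\B^{-\kappa}_\bp$. For this pair $(\bp,\kappa)$ we have $\|\mu\|_{\mS_0}\lesssim\|\mu_0\|_{\M^\kappa_\bp}$. If $[h_\theta]_{r,T}<\infty$ for all $\theta$, then $\mu\in\mS_\theta$ for all $\theta$.
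\end{lemma}
\begin{proof}
Fix $t$ and let $Y_s:=Z^0_t+\int_0^s((t-\tau)H_\tau(Z_\tau),H_\tau(Z_\tau))\dif\tau$. This is the state at time $t$ if the drift is switched off at time $s$. For $\phi\in C_c^\infty$,
\[
\phi(Z_t)-\phi(Z^0_t)=\int_0^tH_s(Z_s)\cdot((t-s)\nabla_x+\nabla_v)\phi(Y_s)\dif s .
\]
Given $\mathcal F_s$, the last factor has expectation $\nabla_vP^*_{t-s}\phi(Z_s)$. This proves Duhamel's formula.

The scaling $Z_t\mapsto\lambda^{-\ba}Z_{\lambda^\alpha t}$ preserves $M$ and the form of \eqref{apr}, so we may take $t=T=1$. By Lemma \ref{L31}, $Z_s-Z^0_s\in CMQ_1$ for $s\le1$. Hence $\mu_s(z+Q_\lambda)\le P_s\mu_0(z+(1+CM)Q_\lambda)$ for $\lambda\ge1$. Lemma \ref{L22} now gives the first bound, and also
\[
\|\mu_s\|_{\M^N_\bp}\le\|\mu_s\|_{\bp,1}\lesssim\|\mu_0\|_{\bp,1}.
\]
Restart at time $1-\delta$, where $\delta\le\frac12$. The shifted drift $H'$ has $[H']_{r,\delta}\le\delta^{1/\alpha'-1/r}M$. For small $\delta$, the operator $\cI(H',\cdot)$ therefore has norm at most $\frac12$ on bounded families of finite measures, and on the space $\mS_0$ of the pair $(\bp,N)$. The first fact shows that
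\[
\mu_{1-\delta+\cdot}=\sum_{k\ge0}(-\cI(H',\cdot))^kP_\cdot\mu_{1-\delta}.
\]
The second then gives $\|\mu_1\|_\bp\lesssim\delta^{-N/\alpha}\|\mu_0\|_{\bp,1}$. The last assertion follows by iterating \eqref{bil2}.
\end{proof}

The next lemma is a kinetic form of Nagumo's criterion. It does not ask the Lipschitz constant of $H$ to be integrable in time.

\begin{lemma}\label{L42}
Suppose that for all $t\le T$,
\[
\int_0^t\Big(\|H_s\|_\infty+s^{\frac1\alpha}\|\nabla_vH_s\|_\infty+s^{1+\frac1\alpha}\|\nabla_xH_s\|_\infty\Big)\dif s\le\tfrac12t^{\frac1\alpha}.
\]
Then \eqref{lin} has exactly one solution for each initial point and each c\`adl\`ag path $L$. It is a measurable, non-anticipating function of $(Z_0,L)$.
\end{lemma}
\begin{proof}
Regard \eqref{lin} as a fixed point problem for the continuous path $A$, with the norm $\sup_tt^{-1/\alpha}|A_t|$. Every solution has finite norm. If two paths are at distance $\delta$, the corresponding velocities and positions at time $s$ differ by at most $\delta s^{1/\alpha}$ and $\delta s^{1+1/\alpha}$. So the map is a $\frac12$-contraction. Its iterates starting from $0$ are measurable and non-anticipating.
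\end{proof}

\subsection{Proof of Theorem \ref{T1}}
In case {\bf (A)} choose a finite $q$ satisfying \eqref{q}. In case {\bf (B)} let $q=\infty$.

({\it Step 1: local existence}) The number $\eps$ in Proposition \ref{P33} is small, for small $T$ in case {\bf (A)} and for $T=1$ in case {\bf (B)}. Let $u$ and $H$ be given by that proposition. By \eqref{Hreg} with $\theta=0,1,1+\alpha$, the integral in Lemma \ref{L42} is at most $C\eps t^{1/\alpha}$. So \eqref{lin} has a strong solution $Z$.

Its laws $\mu$ and the function $u$ both solve $w=P_\cdot\mu_0-\cI(H,w)$. Since $[H]_{q,T}\lesssim\eps$, both equal the Neumann series of this equation, as in the proof of Lemma \ref{L41}. Thus $\mu=u$, and $Z$ is an admissible strong solution of \eqref{MV}. In case {\bf (B)}, \eqref{Hreg} gives $\|H_t\|_\infty\le t^{-1/\alpha'}$.

({\it Step 2: local uniqueness}) Take any solution with laws $\tilde\mu$ and $[\tilde H]_{r,T}<\infty$, and put $h(t):=\|\tilde H_t\|_\infty$. By Lemma \ref{L41}, $\tilde\mu\in\mS_0$. By \eqref{drift} and \eqref{bil1},
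\[
h(t)\le C\,\sfb(t)\,t^{-\gamma/\alpha}\big(1+\cK_{\sigma_0}h(t)\big).
\]
Suppose $r<q$. Let $\delta:=\frac{\gamma-\sigma_0}{2\alpha}$ and $\frac1{\tilde r}:=(\frac1r-\frac1q-\delta)^+$. Lemma \ref{L31} and H\"older's inequality give $[h]_{r_1,T}<\infty$, where
\[
\tfrac1{r_1}=\tfrac1q+\tfrac1{\tilde r}=\tfrac1q\vee\big(\tfrac1r-\delta\big).
\]
After finitely many steps we reach $[h]_{q,T}<\infty$. So $\tilde\mu\in\mS_{\sigma_0}$ by \eqref{bil2}, and \eqref{bil3} gives
\[
\|\tilde\mu-u\|_{\mS_{\sigma_0}}\le C\|\sfb\|_{L^q(0,T)}\big(\|\tilde\mu\|_{\mS_{\sigma_0}}+\|u\|_{\mS_{\sigma_0}}\big)\|\tilde\mu-u\|_{\mS_{\sigma_0}}.
\]
If $q<\infty$, the prefactor is less than $1$ for small $T$. In case {\bf (B)}, $[h]_{\infty,T}\le2$ for small $T$. Then $\|\tilde\mu\|_{\mS_{\sigma_0}}\lesssim\mathfrak m$ with a constant independent of the solution, and the prefactor is at most $C\eps_0<1$. In both cases $\tilde\mu=u$ and $\tilde H=H$ near $t=0$. By Lemma \ref{L42}, the two solutions are the same function of $(Z_0,L)$ there.

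({\it Step 3: continuation}) Let a solution be admissible on $[0,t_0]$. By \eqref{apr}, $f_{t_0}\in L^{\bp_i}\subset\B^{\beta_0/2}_{\bp_i}$. With $\beta_0/2$ in place of $\beta_0$ we have $\Lambda<\Lambda_c$, so Steps 1 and 2 apply from time $t_0$ with a fixed finite $q$. For bounded $t_0$, the new existence time is bounded below in terms of $b$ and $\sum_i\|f_{t_0}\|_{\bp_i}$.

This gives the maximal solution, its uniqueness, and the first claim of (iii). The second claim of (iii) follows from the first and \eqref{apr}. Part (i) follows from \eqref{Hreg}, Lemma \ref{L41} and \eqref{interp}, applied on finitely many overlapping intervals.

({\it Step 4: life span}) Take $q=q_b$ and $\cA:=\cA_0\wedge\cA_1$. We show by induction on $\tau=1,\frac32,2,\dots$, $\tau\le T+1$, that the solution exists on $[0,\tau]$ and satisfies
\begin{equation}\label{life}
\|H_t\|_\infty\le C_1\|\mu_0\|\,\sfb(t)\big(t^{-\Lambda_c/\alpha}\one_{t\le1}+t^{-\cA/\alpha}\one_{t>1}\big).
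\end{equation}
Step 1 covers $\tau=1$. If \eqref{life} holds up to $\tau$, then $[H]_{q_b,\tau}\le CC_1\eps_0\le1$. By \eqref{apr} and Lemma \ref{L21}(iii),
\[
\sum_i\|f_{\tau-1/2}\|_{\bar\br_i}\le C\|\mu_0\|\tau^{-\cA/\alpha},
\]
with $C$ independent of $C_1$. Step 1, started at $\tau-\frac12$, extends the solution and \eqref{life} to $\tau+\frac12$, provided $C_1$ was chosen large and then $\eps_0$ small. \qed

\section{Non-uniqueness beyond the threshold}

In this section we prove Theorem \ref{T2}. Let $D:=\beta_0+N_\bp$ if this number is positive, and otherwise let $D>0$ be small. Then $D<N$, and
\[
\Lambda':=\ba\cdot\tfrac d\br-\beta_b-D
\]
satisfies $\Lambda'>\Lambda_c$, or $\Lambda'=\Lambda_c$ with $q_b=\infty$. We may assume $\beta_b\ge-1-N_\br$, because at this value $\Lambda'=1+N-D>\Lambda_c$.

\subsection{The data}
Let $\eta:=\frac1{100}$ and let $R,W$ be large. For $k\ge1$ set
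\begin{gather*}
\lambda_k:=2^{-k},\quad t_k:=\lambda_k^\alpha,\quad I_k:=(t_{k+1},t_k],\quad a_k:=R\lambda_k/|I_k|,\\
m_k:=(2^D-1)\lambda_k^D,\quad w_k:=W^ke_1,\quad z_k(t):=(tw_k,w_k).
\end{gather*}
Introduce the events
\[
C_k:=\Big\{\sup_{t\le t_k}|L_t|\le\eta R\lambda_k\Big\},\qquad G_k:=\Big\{\sup_{t\le t_k}|L_t|\le W^k/10\Big\}.
\]
By scaling we can fix $R\ge1/\eta$ with $\bP(C_k^c)\le\eta$ for all $k$. Since $\E\sup_{t\le1}|L_t|<\infty$, we can then fix $W\ge200R$ with $\bP(G_k^c)\le\eta m_{k+1}$ for all $k$. Note that $C_k\subset G_k\subset G_{k+1}$.

Draw a label $J$ with $\bP(J=k)=m_k$, and then $Z_0$ uniformly in $z_J(0)+Q_{\lambda_J}$. By Lemma \ref{L21}(i), if $D<N_{\bp'}$, then
\begin{equation}\label{mu0}
\|\mu_0\|_{\bp',\lambda}\lesssim\sum_k\lambda_k^D(\lambda\vee\lambda_k)^{-N_{\bp'}}\lesssim\lambda^{D-N_{\bp'}}.
\end{equation}
Thus $\mu_0\in\B^{\beta_0}_\bp$ when $\beta_0>-N_\bp$. In the other case this is automatic.

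Choose $\phi\in C_c^\infty(5Q_1)$, odd in $v_1$, with $|\phi|\le1$ and $\phi=1$ on $4Q_1\cap\{v_1\ge\frac18\}$. Let $b_t:=0$ for $t>t_1$, and
\[
b_t(z):=\frac{a_k}{m_{k+1}}\,\phi\Big(R^{-1}\lambda_k^{-\ba}\big(z-z_k(t)+z_{k+1}(t)\big)\Big)e_1,\qquad t\in I_k .
\]
The function $\phi$ is the $v_1$-derivative of a test function. Hence, for $\lambda\le\frac12$ and any $M>0$,
\[
\|\cR_j[\phi(R^{-1}\lambda^{-\ba}\cdot)]\|_\br\lesssim\lambda^{\ba\cdot\frac d\br}\min\big\{(2^j\lambda)^{1+N_\br},(2^j\lambda)^{-M}\big\}.
\]
Since $a_k\asymp\lambda_k^{1-\alpha}$, we get $\|b_t\|_{\B^{\beta_b}_\br}\lesssim t^{(\Lambda'+1-\alpha)/\alpha}$. This function lies in $L^{q_b}(0,1)$, so {\bf (H)} holds.

\subsection{The cascade}
Fix one of the two sign sequences $\sigma_k=\pm(-1)^k$, and an integer $n$. Define an approximate solution by the first formula in \eqref{lin}, with the force
\[
\dot A_t=0\ \ (t\le t_{n+1}),\qquad\dot A_t=\sigma_na_n\one_{J=n}e_1\ \ (t\in I_n),\qquad\dot A_t=(b_t*\mu_t)(Z_t)\ \ (t>t_n).
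\]
It exists by Picard iteration, because $b$ is bounded and Lipschitz for $t>t_n$.

\begin{lemma}\label{L51}
For every $k\ge1$,
\begin{equation}\label{force}
|\dot A_t|\le a_k(\one_{J=k}+\eta)\quad\text{on }G_k,\ t\in I_k .
\end{equation}
For every $k\le n$,
\begin{equation}\label{push}
\sigma_kA_{t_k}\cdot e_1\ge R\lambda_k/2\quad\text{on }\{J=k\}\cap C_k .
\end{equation}
Moreover, $\|b_t*\mu_t\|_\infty\le Ct^{-1/\alpha'}$ for $t>t_n$, with $C$ independent of $n$.
\end{lemma}
\begin{proof}
Both displays are clear for $k\ge n$. Let $k<n$ and assume them for larger indices. We write $(b_t*\mu_t)(Z_t)=\E'b_t(Z_t-Z'_t)$, where the prime marks an independent copy.

({\it Step 1}) Consider $t\in I_k$, as long as $|A|\le3R\lambda_k$ on $G_k$. Then $|V_t-w_J|\le W^k/8$ on $G_k$. If both copies lie in $G_k$ and $b_t(Z_t-Z'_t)\ne0$, it follows that
\[
|W^J-W^{J'}-W^k+W^{k+1}|<W^k/2 .
\]
This is impossible for $J'\le k$ and for $J'\ge k+2$. For $J'=k+1$ it forces $J=k$. So on $G_k$ the interacting copies have probability at most $m_{k+1}\one_{J=k}+\bP(G_k^c)$, which is \eqref{force}. Summing over the intervals gives
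\begin{equation}\label{Abd}
|A_t|\le(1+2\eta)R\lambda_k\quad\text{on }G_k .
\end{equation}
The force is bounded for fixed $n$, so by continuity these bounds hold up to $t_k$.

({\it Step 2}) Let $t\in I_k$. On $C_k\cap\{J\ge k\}$, \eqref{Abd} gives $Z_t-z_J(t)\in2RQ_{\lambda_k}$. The event $\{J'=k+1\}\cap C'_{k+1}\cap C'_k$ has probability at least $(1-2\eta)m_{k+1}$. On it, \eqref{push} for $k+1$ and \eqref{force} give
\[
-\sigma_k(V'_t-w_{k+1})\cdot e_1\ge(\tfrac14-3\eta)R\lambda_k .
\]
On $\{J=k\}\cap C_k$ we have $|A_{t_{k+1}}|\le\eta R\lambda_k$. As long as $\sigma_kA_t\cdot e_1\ge-2\eta R\lambda_k$, we also have $\sigma_k(V_t-w_k)\cdot e_1\ge-4\eta R\lambda_k$. Since $\frac14-7\eta\ge\frac18$, the factor $\phi$ equals $\sigma_k$ for such a pair. The other interacting copies have probability at most $3\eta m_{k+1}$. Thus $\sigma_k\dot A_t\cdot e_1\ge(1-5\eta)a_k$. The constraint therefore persists on $I_k$, and \eqref{push} follows.

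({\it Step 3}) On $G_k$ we have $Z_t-Z^0_t\in2RQ_{\lambda_k}$. By Lemma \ref{L22} and \eqref{mu0} with $\bp'=(\infty,\infty)$,
\[
\sup_z\mu_t(z+5RQ_{\lambda_k})\le\bP(G_k^c)+\sup_zP_t\mu_0(z+7RQ_{\lambda_k})\lesssim m_{k+1},\qquad t\in I_k.
\]
Hence $\|b_t*\mu_t\|_\infty\lesssim a_k\lesssim t^{-1/\alpha'}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Write $A^n$ for the approximations. Since $|\dot A^n_t|\le Ct^{-1/\alpha'}$, the laws of $(Z_0,L,A^n)$ are tight. By Skorokhod's theorem we may assume that a subsequence converges almost surely. Then $Z^n_t\to Z_t$ a.s.\ for each $t$. Each $b_t$ is bounded and Lipschitz, so dominated convergence shows that the limit solves \eqref{MV}, with $\|H_t\|_\infty\le Ct^{-1/\alpha'}$. Independence of the increments of $L$ from the past is preserved in the limit. Away from $t=0$ the drift has bounded derivatives of all orders, so the densities are smooth by Lemma \ref{L41}.

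By Lemma \ref{L51} and the portmanteau theorem,
\begin{align*}
\bP\big(|V_{t_k}-w_k|\le2R\lambda_k,\ \sigma_k(V_{t_k}-w_k)\cdot e_1\ge R\lambda_k/4\big)&\ge(1-\eta)m_k,\\
\bP\big(|V_{t_k}-w_k|<3R\lambda_k\big)\le m_k+\bP(G_k^c)&\le(1+\eta)m_k .
\end{align*}
One law cannot satisfy these bounds for both signs of $\sigma_k$. So the two sign sequences give solutions whose marginals differ at every $t_k$.
\end{proof}

\section{Application to fractional Vlasov-Riesz-Fokker-Planck equations}

In this section $d\ge3$ and $\rho[h]:=\int h\,\dif v$. The symbol $\iint$ denotes integration in $(t,x)$, and $\iiint$ integration in $(t,x,v)$. Since $\alpha>1$, $\cL\psi$ is bounded whenever $\nabla\psi$ and $\nabla^2\psi$ are bounded.

\subsection{Compensated integrability}
We use Serre's inequality \cite[Theorem 2.2]{Se19}. If $\mathsf A$ is an integrable field of positive semidefinite symmetric $(1+d)\times(1+d)$ matrices on $\R^{1+d}$ whose row-wise divergence is a finite measure, then
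\begin{equation}\label{Serre}
\int(\det\mathsf A)^{1/d}\le C_d\|\Div\mathsf A\|_{TV}^{1+1/d}.
\end{equation}
(The integrable case follows from the compactly supported one by a cutoff.)

Let $w\ge1$. We call $h\ge0$ on $\R\times\R^{2d}$ \emph{$(w,J)$-controlled} if, for some field $F(t,x)$ and some finite measure $\nu$,
\[
(\partial_t+v\cdot\nabla_x-\cL)h+\dv_v(Fh)=\nu,\qquad\iiint(1+|F|)h+w\|\nu\|_{TV}\le J .
\]
This property is invariant under translations in $x$ and Galilean transformations. We call $h$ \emph{centered} if in addition $\int|v|\,\dif|\nu|\le J$.

\begin{lemma}\label{L61}
Let $h$ be $(w,J)$-controlled and centered.
\begin{enumerate}[(i)]
\item If $h\le1$, then $\iint\rho[h]^{1+\frac3d}\lesssim w^{-\frac1d}J^{1+\frac1d}$.
\item If $\tilde h$ is $(w,\tilde J)$-controlled and $0\le\varphi\lesssim\min\{h,1,(w/|v|)^d\}$, then
\[
\iint\rho[\varphi]^{1+\frac2d}\rho[\tilde h]^{\frac1d}\lesssim w^{-\frac1d}J\tilde J^{\frac1d}.
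\]
\end{enumerate}
\end{lemma}
\begin{proof}
Put $\xi:=(w,v)$. For $0\le g(v)\le a$ with bounded support,
\begin{equation}\label{det}
\det\int g\,\xi\otimes\xi\,\dif v=w^2\rho[g]^{d+1}\det\Sigma\gtrsim w^2a^{-2}\rho[g]^{d+3},
\end{equation}
where $\Sigma$ is the covariance of $g/\rho[g]$. Indeed, by Chebyshev's inequality half of the mass lies in an ellipsoid of volume $C\sqrt{\det\Sigma}$.

Let $\chi_R(v)$ be a smooth cutoff at scale $R\ge w$, and set
\[
\mathsf A:=\int h\chi_R\,\xi\otimes\xi\,\dif v,\qquad\mathsf B:=\int\tilde h\chi_R\frac w{|\xi|}\,\xi\otimes\xi\,\dif v .
\]
In the variables $(wt,x)$ we have $\partial_t+v\cdot\nabla_x=\xi\cdot\nabla$. So $\Div\mathsf A$ and $\Div\mathsf B$ are found by testing the equations with $\chi_R\xi$ and $\chi_Rw\xi/|\xi|$. These functions are bounded by $w+|v|$ and $w$ respectively, and their first two derivatives are uniformly bounded. In these variables, therefore, $\|\Div\mathsf A\|_{TV}\lesssim wJ$ and $\|\Div\mathsf B\|_{TV}\lesssim w\tilde J$. Returning to $(t,x)$, \eqref{Serre} gives
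\begin{equation}\label{AB}
\iint\det(\mathsf A+\tau\mathsf B)^{\frac1d}\lesssim w^{\frac1d}(J+\tau\tilde J)^{1+\frac1d},\qquad\tau\ge0 .
\end{equation}
Part (i) follows from \eqref{det} on taking $\tau=0$ and $R\to\infty$.

For (ii), fix $(t,x)$ with $0<\rho[\varphi]<\infty$. Let $\varphi_j$ be the restriction of $\varphi$ to $2^jw\le|\xi|<2^{j+1}w$. For some $j\ge0$ we have $\rho[\varphi_j]\gtrsim2^{-j/2}\rho[\varphi]$. Put $\mathsf A_j:=\int\varphi_j\,\xi\otimes\xi\,\dif v$. Then $\varphi_j\lesssim2^{-jd}$ and $\tr\mathsf A_j\lesssim4^jw^2\rho[\varphi_j]$. For large $R$ we also have $\mathsf A_j\lesssim\mathsf A$ and $\tr\mathsf B\gtrsim w^2\rho[\tilde h]$. By \eqref{det},
\begin{align*}
\det(\mathsf A+\tau\mathsf B)&\gtrsim\tau\det\mathsf A_j\,\tr(\mathsf A_j^{-1}\mathsf B)\ge\tau\frac{\det\mathsf A_j}{\tr\mathsf A_j}\tr\mathsf B\\
&\gtrsim\tau w^24^{j(d-1)}\rho[\varphi_j]^{d+2}\rho[\tilde h]\gtrsim\tau w^2\rho[\varphi]^{d+2}\rho[\tilde h].
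\end{align*}
Now take $\tau=J/\tilde J$ in \eqref{AB} and use Fatou's lemma.
\end{proof}

\subsection{Estimates on level sets}
Assume \eqref{K} with $s<3$, and suppose that $T^*<\infty$. Move the origin of time to $T^*/2$. By Theorem \ref{T1}(i), $f_0$ then has integrable derivatives of all orders. Also, the field $E_t:=K_t*\rho[f_t]$ lies in $L^1(0,T;C_b^m)$ for all $m$ and all $T<T^*$. Below, time integrals run over $[0,T]$, and \emph{constants do not depend on $T<T^*$}.

Fix $s'\in(s,3)$, and then $0<\delta\le(\alpha-1)\wedge\frac13$ such that $s_1:=s'(1+\frac\delta d)<3$. Let $\mathsf k(x):=|x|^{-s}\one_{|x|\le1}$. For $a\in\{s',3\}$ there is a probability density $\pi$ such that
\begin{equation}\label{Hed}
\mathsf k*r\lesssim\|r\|_1^{1-\frac ad}(\pi*r)^{\frac ad},\qquad r\ge0 .
\end{equation}
Indeed, let $\bar r_j(x)$ be the mean of $r$ over the ball of radius $2^{-j}$ about $x$. Then
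\[
\mathsf k*r\lesssim\sum_{j\ge0}2^{j(s-d)}\bar r_j\lesssim\|r\|_1^{1-\frac ad}\sum_{j\ge0}2^{j(s-a)}\bar r_j^{\,a/d},
\]
and Jensen's inequality applies.

To avoid moment assumptions, we split $f_0$ by a smooth partition of unity on the lattice $\mathbb Z^{2d}$:
\[
f_0=\sum_nc_ng^n_0,\qquad0\le g^n_0\le1,\qquad\sum_nc_n\lesssim\|f_0\|_{W^{2d,1}} .
\]
Here $g^n_0$ is supported within a fixed distance of the lattice point $n=(x_n,v_n)$. The stochastic flow $\Psi_t$ of \eqref{lin} with drift $E$ is smooth and preserves volume. So $g^n_t:=\E[g^n_0\circ\Psi_t^{-1}]$ is smooth in $(x,v)$, and
\[
(\partial_t+v\cdot\nabla_x+E\cdot\nabla_v-\cL)g^n=0,\qquad0\le g^n\le1,\qquad\|g^n_t\|_1\lesssim1,\qquad f=\sum_nc_ng^n .
\]
Lemma \ref{L61} will always be applied in the frame moving with the velocity $v_n$ of the component from which its function $h$ is built.

\begin{lemma}\label{L62}
We have $\mathcal J:=1+\sup_n\iiint(1+|E|)g^n\lesssim1$.
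\end{lemma}
\begin{proof}
The number $\mathcal J$ is finite because $T<T^*$. By \eqref{lin}, $\int|v-v_n|g^n_T\lesssim\mathcal J$. Thus $g^n\one_{[0,T]}$ is $(\mathcal J,C\mathcal J)$-controlled and centered, and Lemma \ref{L61}(i) gives $\iint\rho[g^n]^{1+3/d}\lesssim\mathcal J$. By \eqref{Hed} with $a=s'$ and H\"older's inequality,
\[
\iint|E|\rho[g^n]\lesssim1+\sum_mc_m\Big(\iint(\pi*\rho[g^m])^{\frac3d}\rho[g^n]\Big)^{\frac{s'}3}\lesssim\mathcal J^{\frac{s'}3}.
\]
Since $s'<3$, the claim follows.
\end{proof}

Let $G(t,v):=C_0\E\langle v-L_t\rangle^{-d-\delta}$, with $C_0$ so large that $g^n_0\le G(0,v-v_n)$ for all $n$. Then $\partial_tG=\cL G$. The density of $L_t$ is at most $Ct|v|^{-d-\alpha}$ and $\delta\le\alpha-1$, so
\[
G\asymp\langle v\rangle^{-d-\delta},\qquad|\nabla G|\lesssim G/\langle v\rangle .
\]
For $i\ge0$ define
\begin{gather*}
\Phi^n_i:=2^iG(t,v-v_n),\qquad u_i:=2^{i/(d+\delta)},\\
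r^n_i:=\rho\big[\Phi^n_i\one_{g^n>\Phi^n_i}\big],\qquad J_i:=\sup_n\iiint(1+|E|)g^n\one_{g^n>\Phi^n_i}.
\end{gather*}
On $\{g^n>\Phi^n_i\}$ we have $\langle v-v_n\rangle\gtrsim u_i$. Moreover,
\begin{equation}\label{layer}
r^n_i\lesssim u_i^{d+\delta},\qquad\rho\big[g^n\one_{g^n>\Phi^n_i}\big]\le2\sum_{l\ge i}r^n_l .
\end{equation}

\begin{lemma}\label{L63}
Let $k\ge1$ and suppose that
\begin{equation}\label{Hk}
J_i\lesssim u_i^{1-k}\quad\text{for all }i\ge0 .
\end{equation}
Then, uniformly in $m,n$, $y\in\R^d$ and $2\le l\le i$,
\begin{align}
\sup_t\int r^n_i\dif x+\iint(r^n_i)^{1-\frac1{d+\delta}}&\lesssim u_i^{-k},\label{E1}\\
\iint r^m_l(t,x-y)^{1+\frac2d}\,r^n_i(t,x)^{\frac1d}&\lesssim u_l^{1-k-\frac1d}u_i^{\frac{1-k}d},\label{E2}\\
\iint(r^n_i)^{1+\frac3d}&\lesssim u_i^{1-k-\frac kd}.\label{E3}
\end{align}
\end{lemma}
\begin{proof}
({\it Step 1}) Take a smooth convex function $\zeta$ which vanishes on $(-\infty,1]$, has $\zeta''>0$ on $(1,4)$, and has $\zeta'=1$ on $[4,\infty)$. Fix $n$ and $i\ge0$, and drop these indices. Put $Y:=g/\Phi$ and $h=h^n_i:=\Phi\,\zeta(Y)$. Then $h(0)=0$ and
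\begin{equation}\label{sand}
\Phi_{i+2}\one_{g>\Phi_{i+2}}\lesssim h\le g\one_{g>\Phi_i}.
\end{equation}
The formula for $g$ shows that $g\le C_T\langle v-v_n\rangle^{-d-\alpha}$, and that $g\to0$ uniformly as $|x|\to\infty$. So $h$ has compact support, which justifies the integrations below. A direct computation gives
\[
(\partial_t+v\cdot\nabla_x+E\cdot\nabla_v-\cL)h=-\mathcal D-\big(Y\zeta'(Y)-\zeta(Y)\big)E\cdot\nabla_v\Phi .
\]
Here $\mathcal D=\Phi\zeta''(Y)|\nabla_vY|^2$ if $\alpha=2$. If $\alpha<2$, then with $Y':=Y(t,x,v')$,
\[
\mathcal D=c_{d,\alpha}\int\Phi(t,v')\,\frac{\zeta(Y')-\zeta(Y)-\zeta'(Y)(Y'-Y)}{|v-v'|^{d+\alpha}}\,\dif v'\ge0 .
\]
Test the equation with $\omega:=(u_i^2+|v-v_n|^2)^{1/2}$. Both $\nabla\omega$ and $\cL\omega$ are bounded. The factor $Y\zeta'-\zeta$ is bounded and supported in $\{g>\Phi\}$, where $\omega|\nabla_v\Phi|\lesssim\Phi\le g$. Hence
\begin{equation}\label{ent}
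\sup_t\int\omega h\,\dif x\dif v+\iiint\omega\mathcal D\lesssim J_i .
\end{equation}
With \eqref{sand}, this gives the first bound in \eqref{E1}. It also shows that $h^n_i\one_{[0,T]}$ is $(u_i,Cu_i^{1-k})$-controlled, and centered in the frame of $v_n$.

Apply Lemma \ref{L61}(ii) with $w=u_l$, to the translate by $y$ of $h^m_{l-2}$ and to $\tilde h=h^n_{i-2}$. As $\varphi$ take the same translate of $\Phi^m_l\one_{g^m>\Phi^m_l}$. This gives \eqref{E2}, of which \eqref{E3} is a special case.

({\it Step 2}) Let $\psi:=(Y-2)^+\wedge1$. Then $\psi^2\lesssim\zeta(Y)$. Since $\zeta''\gtrsim1$ on $[2,3]$, the numerator in $\mathcal D$ is at least $c(\psi(v')-\psi(v))^2$, and $\zeta''(Y)|\nabla_vY|^2\gtrsim|\nabla_v\psi|^2$. On a unit cube $Q\subset\R^d_v$, $\Phi$ is comparable to a constant $\Phi_Q$. Put $\vartheta:=1-\frac1{d+\delta}\ge1-\frac\alpha d$. The Sobolev embedding $H^{\alpha/2}(Q)\subset L^{2/\vartheta}(Q)$ gives
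\[
\Phi_Q\,|Q\cap\{Y>4\}|^\vartheta\lesssim\Phi_Q\|\psi\|^2_{H^{\alpha/2}(Q)}\lesssim\int_Q(\mathcal D+h)\dif v .
\]
Now sum over a tiling by unit cubes. Since $\Phi^{\vartheta-1}\lesssim\omega/u_i$,
\[
r_{i+2}^\vartheta\lesssim\sum_Q\big(\Phi_Q|Q\cap\{Y>4\}|\big)^\vartheta\lesssim u_i^{-1}\int\omega(\mathcal D+h)\dif v .
\]
By \eqref{ent}, the second bound in \eqref{E1} follows.
\end{proof}

\subsection{Proofs of Theorem \ref{T3} and Corollary \ref{Cor}}

\begin{proof}[Proof of Theorem \ref{T3} {\bf (A)}]
By Lemma \ref{L62}, \eqref{Hk} holds with $k=1$. Assume it for some $k\ge1$. We show that it then holds for $k+\eta$, where $\eta>0$ is bounded below when $k$ stays bounded.

By \eqref{K} and \eqref{layer},
\[
1+|E|\lesssim1+\sum_{l\ge2}U_l,\qquad U_l:=\sum_mc_m\,\mathsf k*r^m_l .
\]
By \eqref{Hed} with $a=s'$ and $a=3$, together with \eqref{layer} and \eqref{E1},
\begin{equation}\label{U}
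U_l\lesssim u_l^{s_1-k(1-\frac{s'}d)},\qquad U_l\lesssim u_l^{-k(1-\frac3d)}\sum_mc_m(\pi*r^m_l)^{\frac3d}.
\end{equation}
Fix $n$ and $i\ge2$. We estimate $I_l:=\iint U_l\,r^n_i$ in three ranges of $\theta:=l/i$, noting that $u_l=u_i^\theta$.

({\it Case $\theta\le\frac13$}) The first bound in \eqref{U} and \eqref{E1} give $I_l\lesssim u_i^{s_1/3-k}$, where $s_1/3<1$.

({\it Case $\theta\ge1$}) The second bound in \eqref{U}, H\"older's inequality and \eqref{E3} give
\[
\sum_{l\ge i}I_l\lesssim\sum_{l\ge i}\big(u_l^{1-k-\frac kd}\big)^{\frac3{d+3}}\big(u_i^{1-k-\frac kd}\big)^{\frac d{d+3}}\lesssim u_i^{1-k-\frac kd}.
\]

({\it Case $\frac13\le\theta\le1$}) Write $\bar r:=\pi*r^m_l$ and $r:=r^n_i$. By Jensen's inequality, \eqref{E2} holds with $\bar r$ in place of $r^m_l$. By H\"older's inequality,
\[
\iint\bar r^{\frac3d}r\le\Big(\iint\bar r^{1+\frac2d}r^{\frac1d}\Big)^{\frac3{d+2}}\Big(\iint r^{1+\frac3d}\Big)^{\frac{d-1}{d+2}}.
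\]
With \eqref{U}, \eqref{E2} and \eqref{E3}, this gives $I_l\lesssim u_i^{1-k+e}$, where
\[
d(d+2)\,e=k\big[2(d-1)-(d^2+2d-6)\theta\big]-3(d-1)(1-\theta).
\]
At $\theta=\frac13$ the bracket equals $d(4-d)/3$. So for $d\ge4$ we have $e<0$ on all of $[\frac13,1]$.

For $d=3$ we have $15e=k(4-9\theta)-6(1-\theta)$, and we also use the dissipation. Since $\delta\le\frac13$, \eqref{E1} implies $\iint r^{7/10}\lesssim u_i^{-k}$. Therefore
\[
I_l\lesssim u_l^3\iint r\le u_l^3\Big(\iint r^{\frac7{10}}\Big)^{\frac{10}{13}}\Big(\iint r^2\Big)^{\frac3{13}}\lesssim u_i^{1-k+e'},\qquad13e'=39\theta-10-k .
\]
If $\theta\ge\frac49$, then $e<0$. If $\theta<\frac49$ and $e'\ge0$, then
\[
15e\le(39\theta-10)(4-9\theta)-6(1-\theta)=-351\theta^2+252\theta-46<0,
\]
because $252^2<4\cdot351\cdot46$. So $e\wedge e'<0$ on $[\frac13,1]$.

By continuity, all these gains are uniform in $\theta$ and locally uniform in $k$. There are at most $i$ terms with $l\le i$, so
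\[
\iint(1+|E|)r^n_i\lesssim u_i^{1-k-\eta}.
\]
Summing by means of \eqref{layer} gives \eqref{Hk} for $k+\eta$.

Thus \eqref{Hk} holds for every $k$. For large $k$ the first bound in \eqref{U} is summable in $l$. So $E$ is bounded up to $T^*$, which contradicts Theorem \ref{T1}(iii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3} {\bf (B)}]
We may assume $3<s<d$. Put $\theta:=\frac2{s+1}<\frac12$ and $\tau:=1-t$. Let
\[
K_t(x):=-\tau^{-2}x\,\one_{|x|\le R\tau^\theta}\quad(t<1),\qquad K_t:=0\quad(t\ge1).
\]
Then $|K_t(x)|\le R^{s+1}|x|^{-s}\one_{|x|\le R}$, so $K$ is bounded in $L^1$. Fix an initial density in $C_c^\infty$. Theorem \ref{T1} {\bf (A)} applies with $\br_i=(1,\infty)$, $\bp_i=(\infty,1)$, $q_b=\infty$, $\beta_b=0$ and $\beta_0=\frac{1-\alpha}2$.

Suppose $T^*>1$. Let $\Omega_0:=\{|X_0|+|V_0|+\sup_{t\le1}|L_t|\le\sqrt R\}$ and $\eps:=\bP(\Omega_0^c)$, which tends to $0$ as $R\to\infty$. For two points of $\Omega_0$, let $Y$ and $\Xi$ be the differences of their values of $X$ and of $V_0+A$. As long as the diameter of $X_t(\Omega_0)$ is at most $R\tau^\theta$,
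\[
\dot Y=\Xi+O(\sqrt R),\qquad\dot\Xi=-(1-\eps)\tau^{-2}Y+O(\eps R\tau^{\theta-2}).
\]
In the unknowns $(\tau^{-1/2}Y,\tau^{1/2}\Xi)$ and the time $-\log\tau$, the homogeneous system has constant coefficients and eigenvalues $\pm{\rm i}\sqrt{3/4-\eps}$. For $\eps\le\frac12$, variation of constants gives
\[
|Y_t|\lesssim\tau^{\frac12}\Big(\sqrt R+\int_\tau^1\big(\sqrt R\,\sigma^{-\frac12}+\eps R\,\sigma^{\theta-\frac32}\big)\dif\sigma\Big)\lesssim(\sqrt R+\eps R)\tau^\theta .
\]
For large $R$ this is at most $\frac12R\tau^\theta$. The diameter is continuous in $t$, so the bound persists up to $t=1$. Then $X_1$ is constant on $\Omega_0$, although $Z_1$ has a density. Hence $T^*\le1$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{Cor}]
Let $\chi(x)$ be a smooth cutoff equal to $1$ near $0$, and put $\beta_b:=(1+\alpha)(d-s)$. By \cite[Lemma A.3(iv) and its proof, and Proposition A.4]{HRZ}, $\chi b\in\B^{\beta_b}_{(1,\infty)}$. The remainder $(1-\chi)b$ has bounded derivatives of all orders, so it lies in $\B^{\beta_b}_{(\infty,\infty)}$. Take $q_b=\infty$, $\bp_0=(p_0,1)$ and $\bp_1=(1,1)$. Then $\cA_0=\frac{(1+\alpha)d}{p_0}$ and $\cA_1=0$, and the assumed inequality says that $\Lambda<\Lambda_c$. Theorem \ref{T1} {\bf (A)} and Theorem \ref{T3} {\bf (A)} give the result.
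\end{proof}

\begin{thebibliography}{99}
\bibitem{Ba25} A. Bahrii, On well-posedness of stable-driven McKean-Vlasov stochastic differential equations with Besov interaction kernel of negative regularity. arXiv:2510.16452.
\bibitem{Ba26} A. Bahrii, Well-posedness of some singular kinetic McKean-Vlasov SDEs: degenerate Brownian motion as a driving noise. arXiv:2612.02005.
\bibitem{Bo} F. Bouchut, Existence and uniqueness of a global smooth solution for the Vlasov-Poisson-Fokker-Planck system in three dimensions. J. Funct. Anal. 111 (1993).
\bibitem{CS} J. A. Carrillo and J. Soler, On the Vlasov-Poisson-Fokker-Planck equations with measures in Morrey spaces as initial data. J. Math. Anal. Appl. 207 (1997).
\bibitem{CJM22} P.-E. Chaudru de Raynal, J.-F. Jabir and S. Menozzi, Multidimensional stable driven McKean-Vlasov SDEs with distributional interaction kernel: a regularization by noise perspective. arXiv:2205.11866.
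\bibitem{CJM23} P.-E. Chaudru de Raynal, J.-F. Jabir and S. Menozzi, Multidimensional stable driven McKean-Vlasov SDEs with distributional interaction kernel: critical thresholds and related models. arXiv:2302.09900.
\bibitem{CJ} Y.-P. Choi and I.-J. Jeong, Well-posedness and singularity formation for Vlasov-Riesz system. arXiv:2201.12988.
\bibitem{CP} M. P. Coiculescu and S. Palasek, Non-uniqueness of smooth solutions of the Navier-Stokes equations from critical data. arXiv:2503.14699.
\bibitem{GM} Y. Giga and T. Miyakawa, Navier-Stokes flow in $\R^3$ with measures as initial vorticity and Morrey spaces. Comm. Partial Differential Equations 14 (1989).
\bibitem{Ha} Z. Hao, Strong and weak well-posedness of McKean-Vlasov SDEs driven by $\alpha$-stable processes under unified condition. arXiv:2508.01895.
\bibitem{HRZ} Z. Hao, M. R\"ockner and X. Zhang, Second order fractional mean-field SDEs with singular kernels and measure initial data. arXiv:2302.04392.
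\bibitem{Ka} E. Katriadakis, Global well-posedness for the four-dimensional repulsive Vlasov-Poisson system and for Vlasov-Riesz equations. arXiv:2609.09512.
\bibitem{LR} P. G. Lemari\'e-Rieusset, Small data in an optimal Banach space for the parabolic-parabolic and parabolic-elliptic Keller-Segel equations in the whole space. Adv. Differential Equations 18 (2013).
\bibitem{LP} P.-L. Lions and B. Perthame, Propagation of moments and regularity for the 3-dimensional Vlasov-Poisson system. Invent. Math. 105 (1991).
\bibitem{Lu} H. L\"u, Non-uniqueness for nonlinear Fokker-Planck equations and their associated distribution-dependent SDEs. arXiv:2606.31500.
\bibitem{OS} K. Ono and W. A. Strauss, Regular solutions of the Vlasov-Poisson-Fokker-Planck system. Discrete Contin. Dynam. Systems 6 (2000).
\bibitem{Se19} D. Serre, Compensated integrability. Applications to the Vlasov-Poisson equation and other models of mathematical physics. J. Math. Pures Appl. 127 (2019).
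\bibitem{Se23} D. Serre, Mixed determinants, compensated integrability, and new a priori estimates in gas dynamics. Quart. Appl. Math. 81 (2023).
\bibitem{Wa} Wang, A critical density estimate for the Vlasov-Poisson system: energy conservation and moment propagation. arXiv:2607.26840.
\bibitem{Wu} J. Wu, Moment propagation for the Vlasov-Poisson system with gyroscopic forces, velocity diffusion, and specular reflection. arXiv:2610.21745.
\end{thebibliography}

\end{document}
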